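\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\title{A Short Proof of the Sum DoF of the MIMO X-Channel with Feedback and Delayed CSI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\DoF}{\mathbf{DoF}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}

\newtheorem{Theo}{Theorem}
\newtheorem{Rem}{Remark}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the formula of Tandon, Mohajer, Poor and Shamai for the sum degrees of freedom ($\DoF$) of the two-user MIMO $X$-channel with output feedback and delayed channel state information (CSI). The original proof uses three coding schemes, and in the central one each transmitter decodes the symbols of the other. It is shown that both the case distinction and this decoding step can be dropped. After a QR decomposition, the $i$th coordinate of an overheard signal is already known at the $i$th transmit antenna, which simply repeats it. The resulting scheme covers all antenna regimes at once, and applies unchanged when the transmitters have unequal numbers of antennas. The converse is derived directly from one monotone sequence of entropies.
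\end{abstract}

\section{Introduction}
A wireless signal meant for one user is also heard by the others. Maddah-Ali and Tse \cite{MAT} showed that such interference can be put to use even when channel state information (CSI) arrives too late to predict the channel. Their transmitter serves each of two receivers in turn, and then sends the sum of the two overheard signals, which helps both. The degrees of freedom ($\DoF$) region of the two-user multiple-input multiple-output (MIMO) broadcast channel (BC) with delayed CSI was found in \cite{VV:BC}.

In the $X$-channel, an overheard signal mixes the symbols of two separate transmitters, so it is unclear who can repeat it. Two partial answers are well known. With output feedback (FB), a transmitter can forward what its own receiver heard; this is optimal for single-antenna terminals \cite{MJS}. With delayed CSI, the overhearing receiver can null one transmitter, leaving equations that the other transmitter can compute \cite{GMK,GAK} (see also \cite{KA}).

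Tandon, Mohajer, Poor and Shamai \cite{TMPS} proved that with FB and delayed CSI, the $X$-channel with $M$ antennas per transmitter and $N$ per receiver has the sum $\DoF$ of the corresponding MIMO-BC. They use multiple access coding for $2M\leq N$ and feedback forwarding for $N\leq M$. In between, each transmitter decodes the other's symbols and reconstructs all the side information. Zaidi et al.\ \cite{ZASV} extended this scheme to secret communication. The converse in \cite{TMPS} is quoted from \cite{VV:BC}.

This paper gives a simpler proof of that result, \cite[Theorem 1]{TMPS}. We observe that the two partial answers complement each other exactly: the coordinates that one transmitter has too few antennas to forward can be taken to be those that survive when it is nulled. Hence one scheme serves for all $(M,N)$, and no transmitter decodes anything. Noise and the power constraint are accounted for, and the only coding theorem invoked is the one for a point-to-point memoryless channel.

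The three phases and their lengths come from \cite{MAT,VV:BC,TMPS}. A unitary rotation that nulls one transmitter appears in \cite{VV:SF} for the interference channel, in a scheme that still reconstructs the other transmitter's signal. Our converse is a condensed form of the statistical equivalence argument of \cite{VV:BC,VV:IC} (see also \cite{YKPS}), and we claim no new idea for it. It works within a single channel use, where one estimate replaces the lemmas used in \cite{VV:BC} to discard surplus antennas.

\section{MIMO X-channel: Feedback and Delayed CSI}
The model is that of \cite{TMPS}. At time $t$, transmitter $i$ sends $X_i(t)\in\mathbb{C}^M$ with $\mathbb{E}\|X_i(t)\|^2\leq P$, and receiver $j$ observes
\begin{align}
Y_j(t)=\bH_j(t)X(t)+Z_j(t),\qquad j=1,2.\nonumber
\end{align}
Here $X(t)\in\mathbb{C}^{2M}$ stacks the two inputs, $\bH_j(t)\in\mathbb{C}^{N\times 2M}$, and the noises $Z_j(t)$ are i.i.d.\ $\mathcal{CN}(0,I_N)$. We write $Y(t)$, $\bH(t)$ and $Z(t)$ for the quantities of both receivers stacked together. Fast fading is taken to mean that the rows of $\bH(t)$ are i.i.d.\ over antennas and time, with a density and a finite second moment. This includes the Rayleigh model of \cite{VV:BC}, on which \cite{TMPS} relies.

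Transmitter $i$ has a uniformly distributed message $W_{ij}$ of rate $R_{ij}$ for receiver $j$. The four messages, the fading and the noise are mutually independent. The input $X_i(t)$ is a function of $(W_{i1},W_{i2},\bH^{t-1},Y_i^{t-1})$, where a superscript denotes the history up to that time. After $T$ channel uses, receiver $j$ decodes $W_j=(W_{1j},W_{2j})$ from $(Y_j^T,\bH^T)$. Rates are achievable if the error probability can be made to vanish as $T\to\infty$. The $\DoF$ region consists of the limits $d_{ij}=\lim_{P\to\infty}R_{ij}(P)/\log P$ of achievable rates, and $\DoF_{\mathrm{sum}}(M,N)$ is the largest value of $\sum_{i,j}d_{ij}$ in it. Logarithms are to base $2$.

Set $R_j=R_{1j}+R_{2j}$, $d_j=d_{1j}+d_{2j}$, and
\begin{align}
\ell=\min(2M,2N),\qquad n=\min(2M,N),\nonumber
\end{align}
so that $n\leq\ell\leq 2n$. The outer bound to be proved is
\begin{align}
\frac{d_1}{\ell}+\frac{d_2}{n}\leq 1,\qquad \frac{d_1}{n}+\frac{d_2}{\ell}\leq 1.\label{OB}
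\end{align}

\begin{Theo}[Tandon, Mohajer, Poor and Shamai]\label{Main}
For all $M,N\geq1$,
\begin{align}
\DoF_{\mathrm{sum}}(M,N)=\frac{2\ell n}{\ell+n}=
\begin{cases}
2M, & 2M\leq N;\\
\frac{4MN}{2M+N}, & N\leq 2M\leq 2N;\\
\frac{4N}{3}, & N\leq M.
\end{cases}\nonumber
\end{align}
\end{Theo}

Adding the inequalities in (\ref{OB}) gives $d_1+d_2\leq 2\ell n/(\ell+n)$. We prove (\ref{OB}) in Section \ref{SecConverse}, and attain this value in Section \ref{SecScheme}.

\subsection{Proof of the Outer Bound}\label{SecConverse}
\textbf{\emph{One channel use:}} Fix a code, $P\geq2$, and a time $t$, which we omit from the notation. Let $U$ be any function of the messages and of the channels and outputs before time $t$. Then $(U,X)$ is independent of $(\bH,Z)$. List the scalar outputs as $y_k=g_kX+z_k$, $k=1,\ldots,2N$, with those of receiver $2$ first, and define
\begin{align}
\delta_k(U)=h(y_k\mid y_1,\ldots,y_{k-1},U,\bH)-\log\pi e.\nonumber
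\end{align}
We claim that
\begin{align}
&\log P+\epsilon\geq\delta_1(U)\geq\delta_2(U)\geq\cdots\geq\delta_{2N}(U)\geq0,\label{Mono}\\
&\delta_k(U)\leq\epsilon\quad\text{for }k>2M,\label{Tail}
\end{align}
where $\epsilon=o(\log P)$ depends only on $P$ and the fading law.

Given $\bH$, the second moment of $y_k$ is at most $1+2P\|g_k\|^2$. The Gaussian bound on entropy then gives $\delta_1\leq\log P+\mathbb{E}\log(1+2\|g_1\|^2)$. Next, removing $y_k$ from the conditioning in $\delta_{k+1}$ can only increase it, and the result equals $\delta_k$ because antennas $k$ and $k+1$ are exchangeable. Conditioning on $X$ gives $\delta_k\geq0$. This proves (\ref{Mono}).

For (\ref{Tail}), let $\bG$ be the square matrix with rows $g_1,\ldots,g_{2M}$, which is invertible almost surely (a.s.). Subtracting $g_k\bG^{-1}(y_1,\ldots,y_{2M})^{\mathsf T}$ from $y_k$ leaves only noise, of variance $1+\|g_k\bG^{-1}\|^2$ given $\bH$. Using the better of our two second moment bounds for each $\bH$,
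\begin{align}
\delta_k(U)\leq\mathbb{E}\log\Big(1+\min\big\{2P\|g_k\|^2,\|g_k\bG^{-1}\|^2\big\}\Big).\nonumber
\end{align}
Divided by $\log P$, the integrand tends to $0$ a.s.\ and is at most $1+\log(1+2\|g_k\|^2)$. Dominated convergence gives (\ref{Tail}).

\textbf{\emph{Summing over time:}} Take $U_t=(W_2,Y_2^{t-1},\bH^{t-1})$ and let
\begin{align}
S_t=\sum_{k\leq N}\delta_k(U_t)=h(Y_2(t)\mid U_t,\bH(t))-N\log\pi e.\nonumber
\end{align}
By (\ref{Mono}), the average of the first $\ell$ terms $\delta_k$ is at most the average of the first $n$. Hence (\ref{Mono}) and (\ref{Tail}) give
\begin{align}
\sum_{k\leq 2N}\delta_k(U_t)\leq\frac{\ell}{n}S_t+2N\epsilon,\quad
\sum_{k\leq N}\delta_k(\emptyset)\leq n\log P+N\epsilon.\nonumber
\end{align}
Since $\bH(t)$ is independent of the messages and the past, Fano's inequality and the chain rule yield
\begin{align}
TR_1-o(T)&\leq\sum_t I(W_1;Y(t)\mid W_2,Y^{t-1},\bH^t)\nonumber\\
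&\leq\sum_t\big[h(Y(t)\mid U_t,\bH(t))-2N\log\pi e\big]\nonumber\\
&\leq\frac{\ell}{n}\sum_tS_t+2NT\epsilon,\nonumber\\
TR_2-o(T)&\leq\sum_t I(W_2;Y_2(t)\mid Y_2^{t-1},\bH^t)\nonumber\\
&\leq\sum_t\big[h(Y_2(t)\mid\bH(t))-N\log\pi e-S_t\big]\nonumber\\
&\leq Tn\log P-\sum_tS_t+NT\epsilon.\nonumber
\end{align}
Divide these bounds by $T\ell$ and $Tn$ respectively, and add. The terms $S_t$ cancel, and letting $T\to\infty$ leaves $R_1/\ell+R_2/n\leq\log P+o(\log P)$. This is the first inequality in (\ref{OB}). The second follows by exchanging the receivers.

\subsection{Coding Scheme for All $(M,N)$}\label{SecScheme}
We deliver $\ell n$ symbols to each receiver in a block of $\ell+n$ channel uses. Keep any $\ell$ of the transmit antennas, and $n$ antennas at each receiver. From now on $X$, $Y_j$ and $\bH_j$ refer to these antennas only, so $\bH_j$ is $n\times\ell$. We write $A\simeq B$ if $A-B$ is a linear function of the noises in the block, with coefficients that depend only on the channel matrices.

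\textbf{\emph{Antenna $i$ knows coordinate $i$:}} By \emph{order $j$} we mean a fixed numbering $1,\ldots,\ell$ of the transmit antennas in which those of transmitter $j$ come first. The QR decomposition of $\bH_j(t)$ gives an $n\times n$ unitary matrix $\bQ_j(t)$ such that $\bQ_j(t)\bH_j(t)$ is upper triangular when its columns are listed in order $j$. The scheme rests on the following fact.
\begin{quote}
$(\ast)$ After time $t$, for each $i\leq n$, the owner of antenna $i$ in order $j$ knows the $i$th coordinate of $\bQ_j(t)Y_j(t)$ or of its noiseless version $\bQ_j(t)\bH_j(t)X(t)$.
\end{quote}
Indeed, both transmitters know $\bH_j(t)$ and $\bQ_j(t)$ by delayed CSI. If the owner is transmitter $j$, it has $Y_j(t)$ by feedback. Otherwise it owns all of the antennas $i,\ldots,\ell$, and row $i$ of the triangular matrix involves no others.

\textbf{\emph{Phase $1$:}} At each time $t=1,\ldots,n$, every antenna sends a fresh symbol for receiver $1$. Let $a(t)=\bQ_2(t)Y_2(t)\in\mathbb{C}^n$ be the rotated signal overheard by receiver $2$.

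\textbf{\emph{Phase $2$:}} At each time $n+t$, $t=1,\ldots,n$, every antenna sends a fresh symbol for receiver $2$. Let $b(t)=\bQ_1(n+t)Y_1(n+t)$ be the rotated signal overheard by receiver $1$.

\textbf{\emph{Phase $3$:}} For $s=1,\ldots,\ell-n$, form the wrapped diagonals
\begin{align}
\tilde a(s)=\big(a_i(i+s)\big)_{i=1}^n,\qquad \tilde b(s)=\big(b_i(i+s)\big)_{i=1}^n,\nonumber
\end{align}
with $i+s$ read modulo $n$. At time $2n+s$, antenna $i$ in order $2$ sends $\tilde a_i(s)$ and antenna $i$ in order $1$ sends $\tilde b_i(s)$, for $i=1,\ldots,n$, each in the version provided by $(\ast)$. An antenna with two assignments sends their sum, and one with none is silent. Thus
\begin{align}
X(2n+s)\simeq\bE_2\tilde a(s)+\bE_1\tilde b(s),\nonumber
\end{align}
where the $\ell\times n$ matrix $\bE_j$ places a vector on the first $n$ antennas in order $j$.

\textbf{\emph{Decoding:}} By symmetry we consider only receiver $1$. It knows $\tilde b(s)$, so at time $2n+s$ it can form
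\begin{align}
Y_1-\bH_1\bE_1\tilde b(s)\simeq\bH_1\bE_2\tilde a(s).\nonumber
\end{align}
The matrix $\bH_1\bE_2$ consists of $n$ distinct columns of $\bH_1$ and is a.s.\ invertible, so the receiver obtains $\tilde a(s)$ up to $\simeq$. For each $t\leq n$, it now has the coordinates $t-1,\ldots,t-(\ell-n)$ (modulo $n$) of $a(t)$, which are distinct because $\ell-n\leq n$. Together with $Y_1(t)$, these give, up to $\simeq$,
\begin{align}
\begin{bmatrix}\bH_1(t)\\ \mathbf{F}(t)\end{bmatrix}X(t),\label{Square}
\end{align}
where $\mathbf{F}(t)$ consists of $\ell-n$ distinct rows of $\bQ_2(t)\bH_2(t)$. These rows are a.s.\ linearly independent, since $\bH_2(t)$ has rank $n$. Given $\bH_2(t)$, the determinant of the $\ell\times\ell$ matrix in (\ref{Square}) is therefore a nonzero polynomial in the entries of $\bH_1(t)$, and so is a.s.\ nonzero. Inverting the matrix gives an estimate $\hat u\simeq u$ of each of the $\ell n$ desired symbols $u$.

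\textbf{\emph{Power and rate:}} Restrict the symbols to the disc $|u|^2\leq cP$. Since $\bQ_j(t)$ is unitary, each number provided by $(\ast)$ has modulus at most $\|\bH_j(t)\|\sqrt{\ell cP}+\|Z_j(t)\|$. Hence $\mathbb{E}\|X(t)\|^2\leq C(cP+1)$ throughout the block, with $C$ independent of $c$ and $P$. With $c=1/(2C)$, the power constraint holds for all $P\geq2C$.

Now repeat the block. Given the channel matrices, the error $\hat u-u$ is $\mathcal{CN}(0,\sigma^2)$, where $\sigma$ is a.s.\ finite and depends neither on $P$ nor on any symbol. Each of the $2\ell n$ symbol positions is thus a memoryless point-to-point channel with output $(\hat u,\sigma)$. For $u$ uniform on the disc, $h(u)=\log\pi cP$, while the entropy of $u$ given $\hat u$ is at most $\log\pi e\tau^2$ whenever $\sigma\leq\tau$. So for every $\tau>0$,
\begin{align}
I(u;\hat u\mid\sigma)\geq\mathbb{P}(\sigma\leq\tau)\log\frac{cP}{e\tau^2}.\nonumber
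\end{align}
By the channel coding theorem for memoryless channels \cite{Gallager}, every rate below this mutual information is achievable with code symbols in the disc. As $\tau$ is arbitrary, each position carries one degree of freedom. Coding separately on the $2\ell n$ positions gives $\DoF_{\mathrm{sum}}\geq2\ell n/(\ell+n)$, which completes the proof of Theorem \ref{Main}.

As an illustration, take $M=2$ and $N=3$, the example of \cite{TMPS}. Here $\ell=4$ and $n=3$, and phase $3$ is the single transmission
\begin{align}
X_1(7)\simeq\begin{bmatrix}b_1(2)+a_3(1)\\ b_2(3)\end{bmatrix},\quad
X_2(7)\simeq\begin{bmatrix}a_1(2)+b_3(1)\\ a_2(3)\end{bmatrix}.\nonumber
\end{align}
Transmitter $1$ has $b_1(2)$ and $b_2(3)$ by feedback, and $a_3(1)$ involves only its own symbols. Receiver $1$ removes the $b$'s and gains a fourth equation for each of the times $1,2,3$. Receiver $2$ does likewise, so $24$ symbols are delivered in $7$ channel uses.

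\begin{Rem}
The scheme of \cite{TMPS} for $N\leq 2M\leq2N$ makes every side-information symbol known to both transmitters. Here each such symbol is needed only at the antenna that repeats it, and feedback from the receiver being served is never used. The transmitters invert no channel matrix, so they do not amplify noise. This is why the power constraint is immediate.
\end{Rem}

\begin{Rem}
Neither half of the proof uses the equal split of the $2M$ transmit antennas. Theorem \ref{Main} therefore holds for transmitters with $M_1$ and $M_2$ antennas, with $M_1+M_2$ in place of $2M$. For example, $(M_1,M_2,N)=(1,3,2)$ has sum $\DoF$ $8/3$. In this case transmitter $1$ is fed back only two equations in each three fresh symbols of transmitter $2$, so it could not decode them before phase $3$.
\end{Rem}

\section{Conclusions}
The sum $\DoF$ of the two-user MIMO $X$-channel with output feedback and delayed CSI is obtained from one monotone sequence of entropies and one coding scheme. The scheme shows that the transmitters need not learn each other's symbols in order to match the MIMO-BC. It is enough that, in a suitable basis, each coordinate of an overheard signal is known at an antenna of its own.

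\end{document}
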